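\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vev}{\langle\mathcal{O}\rangle}

\begin{document}
\title{\textbf{Black Holes with Positive Scalar Mass in Scalar-Torsion Holography}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In four-dimensional scalar-torsion gravity, a derivative coupling $\xi<-1/12$ allows a probe scalar of positive mass squared to be dual to a relevant operator. We extend this result to the full nonlinear theory. For every non-tachyonic potential and every horizon radius, we prove that there are planar and spherical anti-de Sitter black holes whose scalar hair vanishes at the boundary. The proof covers an explicit range of horizon values, which is the largest range valid for all such potentials. We renormalize these solutions for all dimensions $3/2<\Delta<3$ and derive the 1-point functions, the trace identity and the first law. For $\xi>-1/12$ the hair does not exist. In any frame, static hair of this kind is confined to the region where the scalar kinetic coefficient is non-positive.
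\end{abstract}

\section{Introduction}

Teleparallel gravity describes the gravitational field by the torsion of a flat connection. Its simplest version is equivalent to General Relativity. The equivalence is lost when a scalar field couples to the torsion scalar $T$, and the field equations then constrain the vielbein as well as the metric. We study the derivative coupling $\xi T(\partial\phi)^2$ introduced in \cite{KPS}.

Static solutions of this theory were investigated in \cite{KPS,Kofinas}, with a correction in \cite{Yaqin}. The higher-dimensional analysis of \cite{Gunara} found naked singularities rather than black holes. Hairy teleparallel black holes are known for couplings of a different type, such as $f(\phi)T$ \cite{GSV,BDP,RVG}. They are also known for the derivative coupling to the Einstein tensor \cite{Rinaldi,ACO,Minamitsuji}, whose holographic renormalization was studied in \cite{CCDO}.

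In the AdS/CFT correspondence, the boundary value of a bulk scalar is the source of an operator $\mathcal O$ \cite{dHSS}. Mulyanto, Prihadi, Fadhilla and Atmaja \cite{MPFA} applied this to the derivative coupling to torsion. In units of the AdS radius, they found the dimension
\begin{equation}\label{Delta}
\Delta=\frac32+\sqrt{\frac94+\frac{m^2}{1+12\xi}}\,.
\end{equation}
Thus $m^2>0$ is compatible with $\Delta<3$ when $\xi<-1/12$. Their computation treats the scalar as a probe, and it is not realized by their static solutions. The diagonal vielbein used in \cite{KPS,MPFA} forces $\phi$ to be linear in proper radial distance, so a non-constant $\phi$ cannot vanish at the boundary. The existence of black holes and their thermodynamics were left open in \cite{MPFA}.

In this paper we settle both questions, using vielbeins that do not impose this constraint. The main tool is a quantity that is monotone along the radial flow. It gives global solutions without a perturbative expansion, on which we renormalize the fully backreacted action. To our knowledge these are the first black holes of this theory with a non-trivial scalar that decays at an AdS boundary. We also show that the mechanism always requires a wrong-sign scalar kinetic term.

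Section \ref{static} presents the static equations, the no-hair theorem and the existence theorem. Section \ref{CFT} derives the holographic dictionary and the thermodynamics, and Section \ref{concl} concludes. Appendix \ref{frames} treats the vielbein equations, and Appendix \ref{exist} proves local and global existence.

\section{Static Black Holes in Scalar Torsion Theory}\label{static}

We set $\kappa^2=8\pi G_N=1$ and $\Lambda=-3$. The action of \cite{MPFA} is then
\begin{equation}\label{S}
S=-\int d^4x\,e\left[\tfrac12FT+\tfrac12X+V(\phi)-3\right],\qquad X=(\partial\phi)^2,\quad F=1-2\xi X,
\end{equation}
and the scalar equation is
\begin{equation}\label{KG}
\nabla_\mu\left[(1-2\xi T)\nabla^\mu\phi\right]=V_\phi .
\end{equation}
Subscripts on functions denote partial derivatives. The potential is always smooth and \emph{non-tachyonic}, meaning that
\begin{equation}\label{V}
V(0)=0,\qquad m^2\equiv V_{\phi\phi}(0)>0,\qquad \phi V_\phi>0\quad\text{for }\phi\neq0 .
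\end{equation}

We take $\phi=\phi(u)$ and
\begin{equation}\label{metric}
ds^2=-N(u)^2dt^2+du^2+R(u)^2d\Omega_k^2 ,
\end{equation}
where $d\Omega_k^2$ is the flat plane for $k=0$ and the unit sphere for $k=1$. Let $Y^A$, $A=0,1,2$, be an isometric immersion of $d\Omega_k^2$ in $\mathbb R^{1,2}$, with unit timelike normal $\nu^A$. Our vielbein is
\begin{equation}\label{frame}
e^A=N\nu^A dt+R\,{*dY^A},\qquad e^3=du ,
\end{equation}
where $*$ is the Hodge star of $d\Omega_k^2$.

For $k=0$ we take $Y$ to be a plane, so that \eqref{frame} is a constant rotation of the diagonal vielbein. For $k=1$ we may take either of
\begin{align}
Y&=\Big(\sin\vartheta\cosh\varphi,\ \sin\vartheta\sinh\varphi,\ \int^{\vartheta}\!\sqrt{1+\cos^2\vartheta'}\,d\vartheta'\Big),\label{Yreal}\\
Y&=(i\cos\vartheta,\ \sin\vartheta\cos\varphi,\ \sin\vartheta\sin\varphi),\qquad \nu=iY.\label{Ycomplex}
\end{align}
The first choice is real. It changes by a constant boost under $\varphi\to\varphi+2\pi$, so its Weitzenb\"ock connection is single-valued. Like the diagonal vielbein, it is singular at the poles. The second choice covers the whole sphere and is a form of the complex tetrad of \cite{BGGSP}. Both give the same real metric, torsion scalar and field equations.

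With a prime for $d/du$, define
\begin{equation}
\omega=NR^2,\qquad \theta=\frac{\omega'}{\omega},\qquad q=\frac{k}{R^2},\qquad
\sigma=\frac{R'}{R}\left(\frac{R'}{R}+2\frac{N'}{N}\right).
\end{equation}
Lemma \ref{reduction} in Appendix \ref{frames} shows that $T=-2(\sigma+q)$ and that the antisymmetric field equations hold identically. It also shows that all remaining equations follow from
\begin{equation}\label{L}
L=\omega\left[F(\sigma+q)-\tfrac12X-V+3\right]
\end{equation}
together with its Hamiltonian constraint. We introduce
\begin{equation}
\begin{gathered}
\gamma=-\xi,\qquad p=\phi',\qquad \alpha=F\frac{N'}{N},\qquad \beta=F\frac{R'}{R},\qquad G=3F-2,\\
y=4\gamma(\sigma+q)-1,\qquad P=yp,\qquad Q=F\sigma+\tfrac12yX .
\end{gathered}
\end{equation}
Thus $X=p^2$, $F=1+2\gamma X$, $F\theta=\alpha+2\beta$ and $y=-(1-2\xi T)$. The momenta conjugate to $\ln N$, $\ln R$ and $\phi$ are $2\omega\beta$, $2\omega(\alpha+\beta)$ and $\omega P$. The constraint is
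\begin{equation}\label{con}
G\sigma=3-V+\tfrac12X+(2-F)q .
\end{equation}
It implies $L=2\omega Q$, and the Euler--Lagrange equations become
\begin{equation}\label{eom}
(\omega\beta)'=\omega Q,\qquad (\omega\alpha)'=\omega(Q-Fq),\qquad (\omega P)'=-\omega V_\phi .
\end{equation}

By an \emph{AdS black hole} we mean a solution of \eqref{con} and \eqref{eom} on $0<u<\infty$, with $N,R>0$, that has two properties.
\begin{itemize}
\item In the coordinate $\rho=\int_0^uN\,du$, the functions $f=N^2$, $R$ and $\phi$ are smooth up to $\rho=0$. There $f$ has a simple zero, $R=R_h>0$ and $\phi=\phi_h$.
\item As $u\to\infty$, we have $\phi\to0$, $N'/N\to1$ and $R'/R\to1$.
\end{itemize}
The metric, $\phi$ and $T$ are then smooth at the horizon.

\subsection{Asymptotic Behaviour and Absence of Hair}

At the boundary $T\to-6$, so $y$ tends to
\begin{equation}
y_0=-(1+12\xi).
\end{equation}
The sign of $y_0$ decides whether hair is possible. We show this by localizing Bekenstein's integral argument \cite{Bek}. The first part of the theorem assumes no particular vielbein and no spatial symmetry.

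\begin{theorem}\label{nohair}
(i) Let a static metric and a static scalar satisfy \eqref{KG}. Suppose that the lapse $N$ vanishes on the boundary, if any, of a static slice, and that the slice metric, $N$, $\phi$ and $T$ are smooth up to that boundary. Suppose also that $\{|\phi|\ge c\}$ is compact in the slice for every $c>0$. Then $1-2\xi T\le0$ wherever $\phi\ne0$.

(ii) If $\xi>-1/12$, every AdS black hole has $\phi\equiv0$.
\end{theorem}

\begin{proof}
(i) Put $Z=1-2\xi T$ and $\chi=\min\{1,Z_+/\epsilon\}$, where $Z_+=\max\{Z,0\}$. On the slice, \eqref{KG} reads $\nabla^i(NZ\nabla_i\phi)=NV_\phi$. Multiplying by $(\phi-c)_+\chi$ and integrating gives
\[
\int_{\phi>c}N\chi\left[Z|\nabla\phi|^2+(\phi-c)V_\phi\right]
=-\int_{\phi>c,\ 0<Z<\epsilon}N\,\frac Z\epsilon\,(\phi-c)\,\nabla\phi\cdot\nabla Z .
\]
On the right the integrand is bounded, and the volume of the domain tends to zero with $\epsilon$. On the left the integrand is non-negative, increases as $\epsilon\to0$, and is positive where $Z>0$. Hence $\{\phi>c,\ Z>0\}$ is empty. The same argument applies to $\phi<-c$.

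(ii) For $k=0$, compactify the plane to a torus. Since $y\to y_0<0$, part (i) gives $\phi=0$ on some interval $[u_0,\infty)$. Take $u_0$ minimal and suppose that $u_0>0$. For $u\ge u_0$ we have $\sigma=3+q$, so $R'\ne0$ and $y=y_0+8\gamma q$. Thus $y$ has at most a simple zero at $u_0$. Integrating the last equation of \eqref{eom} from $u_0$ now gives $|\phi'(u)|\le C\sup_{[u,u_0]}|\phi|$ near $u_0$. This forces $\phi=0$ near $u_0$, contradicting minimality.
\end{proof}

\subsection{Existence of Unique Solutions}

From now on $\xi<-1/12$, so that $y_0>0$ and $F,G\ge1$. Solving \eqref{con} for $\sigma$ defines
\begin{equation}\label{Sigma}
\Sigma(q,\phi,X)=\frac{3-V+\frac12X+(2-F)q}{G},\qquad \cH=F^2\Sigma .
\end{equation}
We replace $\sigma$ by $\Sigma$ in $y$, $P$ and $Q$, which become functions of $(q,\phi,p)$. The constraint is then $\beta^2+2\alpha\beta=\cH$. Differentiation gives
\begin{align*}
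-dV&=G\,d\Sigma+\left(6\gamma\Sigma+2\gamma q-\tfrac12\right)dX-(2-F)\,dq,\\
p\,dP&=4\gamma X(d\Sigma+dq)+\tfrac12y\,dX .
\end{align*}
Subtracting and multiplying by $F$, we obtain the identity on which the rest of the paper depends:
\begin{equation}\label{dH}
d\cH=F^2dq-F\left(V_\phi\,d\phi+p\,dP\right).
\end{equation}

The monotone quantity is $\cE=\cH-q$. At $\phi=q=0$ it reduces to
\begin{equation}\label{EF}
E(F)=\frac{3F^2(F+y_0)}{(1+y_0)(3F-2)} .
\end{equation}
The derivative of $E$ has the sign of $6F(F-1)-y_0(4-3F)$. Hence $E$ decreases from $E(1)=3$ to its minimum $E_c=E(F_c)$ on $[1,\infty)$, and we set
\begin{equation}\label{Vc}
F_c=\frac{6-3y_0+\sqrt{9y_0^2+60y_0+36}}{12},\qquad V_c=3-E_c>0 .
\end{equation}

\begin{theorem}\label{main}
Let $\xi<-1/12$ and $k\in\{0,1\}$.

(i) For every non-tachyonic $V$, every $R_h>0$ and every $\phi_h$ with
\begin{equation}\label{range}
V(\phi_h)<V_c ,
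\end{equation}
there is an AdS black hole with these horizon data. It is unique up to a rescaling of $t$ and depends smoothly on $(R_h,\phi_h)$.

(ii) Statement (i) fails for $k=0$ if $V_c$ is replaced by any larger constant, even when $m^2$ is prescribed.
\end{theorem}

The proof is in Appendix \ref{exist}. As an example, $\xi=-5/18$ gives $F_c=7/6$ and $V_c=17/120$. The free potential $V=\frac73\phi^2$ then has $\Delta=2$, and it supports hairy black holes of every radius for $0<\phi_h^2<17/280$.

For $k=0$, the term $TX$ equals $-2$ times the contraction of the Einstein tensor with $\partial_\mu\phi\,\partial_\nu\phi$. The cosmological version of this coincidence was noted in \cite{KPS}. Our planar solutions therefore also solve the corresponding Horndeski theory.

\section{CFT Dual of the Backreacted Solutions}\label{CFT}

We now assume that $V$ is analytic near $\phi=0$ and that
\begin{equation}\label{window}
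0<m^2<\tfrac94y_0 .
\end{equation}
This is the whole window $3/2<\Delta<3$ of \cite{MPFA}. We write $\Delta_-=3-\Delta$, so that $m^2=y_0\Delta\Delta_-$.

The source $J$ of our solutions is constant. This is required by the field equations. Lemma \ref{source} in Appendix \ref{frames} shows that $J$ and the boundary vielbein $\hat e_A$ must satisfy
\begin{equation}\label{selection}
\hat e_A(J^2)+\Delta_-J^2\dv\hat e_A=0 ,
\end{equation}
a condition that the scalar equation alone does not reveal. For \eqref{frame} it says that $J$ is constant. For the diagonal vielbein on $\mathbb R\times S^2$ it gives $J^2\propto(\sin\vartheta)^{-\Delta_-}$, so that vielbein admits no bounded non-zero source.

\subsection{Asymptotic Equations of Motion}

Since $P_p=y_0\neq0$ at $q=\phi=p=0$, we may regard $\cH$ as an analytic function of $(q,\phi,P)$ there. It is even in $P$. Integrating $\cH_P=-Fp$ gives
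\begin{equation}\label{Hexp}
\cH=3+q-V-\frac{P^2}{2y_0}+\frac{2\gamma(2q-V)}{y_0^2}P^2-\frac{\gamma(24\gamma-1)}{y_0^4}P^4+\dots
\end{equation}
Set $b=\ln R$, $B=2\beta$ and $D=2(\alpha-\beta)$. A subscript $b$ includes the dependence through $q=k/R^2$. By \eqref{dH}, the field equations become
\begin{equation}\label{con2}
\tfrac34B^2+\tfrac12BD=\cH,
\end{equation}
\begin{equation}\label{flow}
\begin{gathered}
\frac{d\phi}{db}=-\frac{2\cH_P}{B},\qquad
\frac{dP}{db}=-\Big(3+\frac DB\Big)P+\frac{2\cH_\phi}{B},\\
\frac{dD}{db}=-\Big(3+\frac DB\Big)D+\frac{2\cH_b}{B},\qquad
\frac{d}{db}\ln\frac NR=\frac DB .
\end{gathered}
\end{equation}

We solve \eqref{con2} for $B$ near $2$. The solutions of Theorem \ref{main} tend to the fixed point $(\phi,P,D,q)=0$, whose eigenvalues are $-\Delta_-,-\Delta,-3,-2$. The approach is therefore exponential in $b$. In particular $N/R$ has a positive limit, which we set to $1$ by rescaling $t$.

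The right sides of the first two equations vanish at $\phi=P=0$. Along a solution they thus form a linear system for $(\phi,P)$, whose matrix is a constant plus an exponentially small term. By Levinson's theorem \cite{CL}, an integrable perturbation of a constant matrix with distinct eigenvalues has a basis of solutions asymptotic to the unperturbed modes. Hence the source $J$ exists:
\begin{equation}\label{J}
R^{\Delta_-}(\phi,P)\longrightarrow(J,\,-y_0\Delta_-J).
\end{equation}

\subsection{Holographic Renormalization and 1-point Functions}

We work per unit time and per unit area of $d\Omega_k^2$. Since $L=(\omega B)'$ and $\omega B=0$ at the horizon, the on-shell action up to a cutoff is $\omega B$. We add a counterterm $S_{\rm ct}=-\omega W(\phi,b)$, which we find by the Hamilton--Jacobi method of \cite{dBVV}. Define
\begin{equation}\label{K}
\cK=\tfrac34W^2+\tfrac12WW_b-\cH(q,\phi,W_\phi),
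\end{equation}
and assign to $\phi^nq^j$ the weight $w=n\Delta_-+2j$.

Start from $W=2+q-\frac12y_0\Delta_-\phi^2$. This cancels the terms $1$, $q$ and $\phi^2$ in $\cK$, and no term linear in $\phi$ occurs. Every other monomial of weight $w\le3$ has $n\ge2$ and $w>2\Delta_-$. By \eqref{Hexp}, adding $c\,\phi^nq^j$ to $W$ changes $\cK$ by $(3-w)c\,\phi^nq^j$ plus terms of higher weight. If $w=3$, adding $c\,b\,\phi^nq^j$ changes $\cK$ by $c\,\phi^nq^j$ plus terms of higher weight.

Finitely many steps therefore remove all terms of weight at most $3$ from $\cK$. The result is
\begin{equation}\label{W}
W=W_{\rm pol}(\phi,q)+\cA(\phi,q)\ln R ,
\end{equation}
where $W_{\rm pol}$ has weights below $3$ and $\cA$ has weight exactly $3$. For example, an even potential $V=\frac12m^2\phi^2+\frac14\lambda\phi^4+\dots$ gives
\begin{equation}\label{Wexp}
\begin{split}
W={}&2+q+\frac{(1+12\xi)\Delta_-}{2}\,\phi^2
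-\frac{4\lambda+3\Delta_-^2(1+12\xi+8\xi\Delta_-)^2}{16(4\Delta-9)}\,\phi^4\\
&-\frac{\Delta_-(1+12\xi+16\xi\Delta_-)}{4(2\Delta-5)}\,q\phi^2+\dots
\end{split}
\end{equation}
Terms of weight above $3$ are to be dropped. At $\Delta=9/4$ or $5/2$, the factor $1/(4\Delta-9)$ or $1/(2\Delta-5)$ is replaced by $\ln R$.

The $\phi^2$ term agrees with \cite{MPFA}. The next two terms cannot be obtained from the minimally coupled ones by an overall factor $1+12\xi$. The quartic term is generated by backreaction even when $\lambda=0$.

We now prove that \eqref{W} removes all divergences. Put
\[
\hat B=B-W,\qquad \hat D=D-W_b,\qquad \hat P=P-W_\phi .
\]
By \eqref{J}, there is $\eta>0$ with $\cK,\cK_b=O(R^{-3-\eta})$ and $\cK_\phi=O(R^{-\Delta-\eta})$. Subtracting \eqref{K} from \eqref{con2} gives
\begin{equation}\label{hatcon}
(3+o(1))\hat B+(1+o(1))\hat D=(\Delta_-J+o(1))R^{-\Delta_-}\hat P+O(R^{-3-\eta}).
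\end{equation}
From \eqref{flow},
\begin{align*}
\frac B2\frac{d\hat P}{db}&=-\tfrac12(3B+D)P+\cH_\phi+W_{\phi\phi}\cH_P-\tfrac12BW_{\phi b},\\
\frac B2\frac{d\hat D}{db}&=-\tfrac12(3B+D)D+\cH_b+W_{\phi b}\cH_P-\tfrac12BW_{bb}.
\end{align*}
At $(B,D,P)=(W,W_b,W_\phi)$ the right sides equal $-\cK_\phi$ and $-\cK_b$. We expand about that point, using $W_{\phi\phi}\cH_{PP}=\Delta_-+O(R^{-\eta})$ and $W_{\phi b}=O(R^{-\Delta_--\eta})$. After decreasing $\eta$ if necessary,
\begin{align*}
\frac{d\hat P}{db}&=-\Delta\hat P+O\Big(R^{-\eta}|\hat P|+R^{-\Delta_-}(|\hat B|+|\hat D|)+R^{-\Delta-\eta}\Big),\\
\frac{d\hat D}{db}&=-3\hat D+R^{-\eta}\,O\Big(|\hat B|+|\hat D|+R^{-\Delta_-}|\hat P|+R^{-3}\Big).
\end{align*}
With \eqref{hatcon}, the vector $x=(R^\Delta\hat P,R^3\hat D)$ therefore obeys $|dx/db|\le CR^{-\eta}(1+|x|)$. By Gronwall's inequality $x$ is bounded, and so it converges. Then $R^3\hat B$ converges by \eqref{hatcon}.

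The renormalized action is $\lim\omega\hat B$. Its momenta conjugate to $\phi$, $\ln N$ and $\ln R$ define the 1-point function, the energy density and the pressure:
\begin{equation}\label{vevs}
\begin{gathered}
\vev=-\lim R^\Delta\hat P,\qquad M=-\lim R^3\hat B,\\
2\Pi=\lim R^3(2\hat B+\hat D)+\cA(J,k).
\end{gathered}
\end{equation}
The last term appears because the explicit logarithm in \eqref{W} represents the cutoff and is not varied.

\begin{theorem}\label{dict}
For all black holes of Theorem \ref{main}(i) in the window \eqref{window}, the quantities $J$, $\vev$, $M$ and $\Pi$ are finite and smooth in $(R_h,\phi_h)$. They satisfy
\begin{align}
M-2\Pi&=(3-\Delta)J\vev-\cA(J,k),\label{ward}\\
dM&=T_H\,ds+\vev\,dJ ,\label{first}
\end{align}
where $T_H=N'(0)/2\pi$ and $s=2\pi R_h^2=R_h^2/4G_N$. For each $R_h$, every sufficiently small source $J$ is attained.
\end{theorem}

\begin{proof}
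Finiteness was shown above, and \eqref{ward} is the limit of $R^3$ times \eqref{hatcon}.

The values of $(\phi,P,D)$ at a large fixed $b$ are smooth in $(R_h,\phi_h)$. The system \eqref{flow} is analytic, and the Gronwall bounds on $R^{\Delta_-}(\phi,P)$ and $x$ are uniform for complex values in a small neighbourhood of these data. By Vitali's theorem the limits are holomorphic in the data, and derivatives with respect to the data converge as well. The same applies to $N/R$. This proves smoothness.

Now vary $\int L\,du=\omega B$ within the family, at a fixed cutoff value of $R$. The Hamiltonian vanishes, so the motion of the endpoint in $u$ does not contribute. At the horizon $\omega\beta=\omega P=0$ and $\omega\alpha=2\pi T_HR_h^2$. Hence
\[
d(\omega B)=\omega B\,d\ln N+\omega P\,d\phi-T_H\,ds .
\]
Subtracting $d(\omega W)$ replaces $B$ and $P$ by $\hat B$ and $\hat P$. As the cutoff is removed, $d\ln N\to0$ and $R^{\Delta_-}d\phi\to dJ$. This gives \eqref{first}.

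For the last statement it suffices to show that $\partial J/\partial\phi_h\ne0$ at $\phi_h=0$. There the metric is Schwarzschild--AdS, and $\psi=\partial\phi/\partial\phi_h$ solves $(\omega y\psi')'=-m^2\omega\psi$ with $\psi(0)=1$. On this background $y\ge y_0$, and $\theta\ge3$ because $\theta^2\ge3\sigma\ge9$. If $\partial J/\partial\phi_h=0$, then $\psi,\psi'=O(R^{-\Delta})$, and integration by parts gives
\[
\int\omega\psi^2\le\frac13\int\omega'\psi^2=-\frac23\int\omega\psi\psi' .
\]
By Cauchy--Schwarz, $\int\omega\psi'^2\ge\frac94\int\omega\psi^2$. Therefore $m^2\int\omega\psi^2=\int\omega y\psi'^2\ge\frac94y_0\int\omega\psi^2$, which contradicts \eqref{window}.
\end{proof}

For even $V$ and $\Delta<9/4$, the first equation of \eqref{flow} reads $d\phi/db=-\Delta_-\phi+\hat P/y_0+o(R^{-\Delta})$. It follows that $\phi=JR^{-\Delta_-}+\phi_+R^{-\Delta}+o(R^{-\Delta})$, with
\begin{equation}
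\vev=-(1+12\xi)(2\Delta-3)\,\phi_+ .
\end{equation}
In this range the probe formula of \cite{MPFA} thus survives backreaction.

Horizon regularity also determines the response in terms of the source, which an asymptotic analysis cannot do. For $k=0$ we have $\psi={}_2F_1(\Delta_-/3,\Delta/3;1;1-R^3/R_h^3)$, and $T_H=3R_h/4\pi$ at $J=0$. The large-$R$ expansion of $\psi$ gives, throughout \eqref{window},
\begin{equation}
\vev=y_0(2\Delta-3)\,
\frac{\Gamma(1-\frac{2\Delta}3)\,\Gamma(\frac\Delta3)^2}{\Gamma(\frac{2\Delta}3-1)\,\Gamma(1-\frac\Delta3)^2}
\left(\frac{4\pi T_H}{3}\right)^{2\Delta-3}J+O(J^2).
\end{equation}

\section{Conclusion}\label{concl}

We have shown that the positive-mass mechanism of \cite{MPFA} is realized by solutions of the full field equations. In the class \eqref{metric}, \eqref{frame}, black holes with decaying non-tachyonic hair exist for every $\xi<-1/12$ and for no $\xi>-1/12$. The bound $V(\phi_h)<V_c$ is optimal among bounds that hold for all potentials, although a particular potential may allow larger values. The renormalized observables are finite for every $3/2<\Delta<3$, including the logarithmic cases, and the first law holds with the area entropy.

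There are two limitations. First, Theorem \ref{nohair} shows that no vielbein gives this hair a positive kinetic coefficient. A positive $m^2$ is therefore no evidence of stability, and we claim none. Deciding stability requires the coupled perturbations of the scalar and the full vielbein. Second, the planar solutions have a real vielbein that is regular on the exterior and the future horizon, while the spherical ones use a vielbein that is either complex or singular on the axis. For these, regularity refers to the metric, the scalar and $T$.

\appendix
\section*{Appendix}
\section{Construction of the Vielbein}\label{frames}

Let $e_a$ be the frame vectors and let $\dv$ be the Levi-Civita divergence. The torsion vector is $T_\nu{}^{\nu\mu}=-v^\mu$, where $v=\eta^{ab}(\dv e_a)e_b$. The standard relation to the Ricci scalar $\mathcal R$ \cite{KPS} becomes
\begin{equation}\label{TR}
T=-\mathcal R-2\dv v .
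\end{equation}
Let $n=n^ae_a$ be the unit normal to the slices of constant $u$. Write $h$ for their induced metric and $e_a^\parallel=e_a-n_an$ for the tangential part of $e_a$.

\begin{lemma}\label{reduction}
Let $\phi=\phi(u)$, and let a vielbein for \eqref{metric} satisfy $n^a=n^a(u)$ and $\dv_he_a^\parallel=0$. Then $T=-2(\sigma+q)$, and the full field equations of \eqref{S} are equivalent to \eqref{con} and \eqref{eom}.
\end{lemma}

\begin{proof}
We have $\dv e_a=\theta n_a+n_a'$, so $v=\theta n+(n^a)'e_a^\parallel$ and $\dv v=\theta'+\theta^2$. The metric \eqref{metric} has $\mathcal R=2(q+\sigma-\theta'-\theta^2)$. Equation \eqref{TR} now gives $T$.

Consider an arbitrary compactly supported variation of the vielbein and the scalar. The terms $-\frac12eT\,\delta F$ and $-\delta[e(\frac12X+V-3)]$ involve only $\delta g_{\mu\nu}$ and $\delta\phi$. What remains is the variation, at fixed $F(u)$, of
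\[
-\frac12\int eFT=\frac12\int eF\mathcal R-\int du\,F'\int d^3x\sqrt{-h}\;g(v,n),
\]
where a boundary term has been dropped. For any vielbein, $n^an_a=1$ implies
\[
g(v,n)=n^a\dv e_a=\dv n-e_a^\parallel(n^a).
\]
Only the last term depends on more than the metric and the foliation. The background $n^a$ is constant on each slice, so the integral of this term has first variation
\[
\int\sqrt{-h}\;e_a^\parallel(\delta n^a)=-\int\sqrt{-h}\;\delta n^a\dv_he_a^\parallel=0 .
\]
Hence $\delta S$ involves only $\delta g_{\mu\nu}$ and $\delta\phi$, and the antisymmetric equations hold.

The coefficient of $\delta g_{\mu\nu}$ is built covariantly from the metric and functions of $u$. It is therefore invariant under time translation, time reversal and the isometries of $d\Omega_k^2$. Such a tensor is diagonal, with three independent components. These are obtained by varying $g_{uu}$, $N$ and $R$ in the reduced action.
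\end{proof}

The vielbein \eqref{frame} satisfies the hypotheses. Indeed $n^a=\delta^a_3$, the coefficients $\nu^A$ do not depend on $t$, and $*dY^A$ is co-closed. The hypotheses are preserved by Lorentz transformations that depend only on $u$. For $k=0$, such a boost turns the null forms $Ndt\pm du$ into $d\tau$ and $f\,d\tau-2d\rho$, where $\tau=t+\int d\rho/f$. This vielbein is regular at the future horizon.

\begin{lemma}\label{source}
Let $\xi\neq0$ and $r=\exp u$. Suppose that a solution has
\[
g=du^2+r^2\big(g_{(0)}+o(1)\big),\qquad \phi=r^{-\Delta_-}\big(J(x)+o(1)\big),
\]
and that its frame differs from $(\hat e_A/r,\partial_u)$ by a matrix $1+o(1)$. Suppose that the errors remain $o(1)$ after two derivatives in $(u,x)$. Then \eqref{selection} holds, with the divergence of $g_{(0)}$.
\end{lemma}

\begin{proof}
A local Lorentz variation $\delta e_a=\lambda_a{}^be_b$ gives $\delta v=e_c(\lambda^{bc})e_b$ and $\delta S=-\int e\,\delta v^\mu\partial_\mu F$. The antisymmetric equations are therefore
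\[
\partial_\mu\big[e\,(e_c^\mu e_b^\nu-e_b^\mu e_c^\nu)\big]\,\partial_\nu X=0 .
\]
Take $(c,b)=(3,A)$ and insert $X=r^{-2\Delta_-}(\Delta_-^2J^2+o(1))$. The leading term is $2\Delta_-^2r^{2-2\Delta_-}\sqrt{-g_{(0)}}$ times the left side of \eqref{selection}.
\end{proof}

\section{Local and Global Existence}\label{exist}

The equation $6F_c(F_c-1)=y_0(4-3F_c)$ and the inequality $F^2/G\ge8/9$ give
\begin{equation}\label{facts}
1<F_c<\frac43,\qquad \frac{4\gamma E_c}{F_c^2}=\frac{F_c}{4-3F_c}>1,\qquad E_c\ge\frac83 .
\end{equation}
In particular $V_c<3-1/(4\gamma)=y_0/(4\gamma)$.

\begin{lemma}\label{local}
If $R_h>0$ and $V(\phi_h)<y_0/(4\gamma)$, there is a local solution with a regular horizon and data $(R_h,\phi_h)$. It is unique up to a rescaling of $t$ and smooth in $(\rho,R_h,\phi_h)$.
\end{lemma}

\begin{proof}
Let $z=(z_1,z_2,z_3)=\frac{d}{d\rho}(f,R,\phi)$, and rescale $t$ so that $z_1(0)=1$. Write $\langle g\rangle(\rho)=\int_0^1g(a\rho)\,da$. Then
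\[
f=\rho\langle z_1\rangle,\qquad R=R_h+\rho\langle z_2\rangle,\qquad\phi=\phi_h+\rho\langle z_3\rangle,\qquad X=fz_3^2 .
\]
Integrating \eqref{eom} from the horizon gives
\[
z_1=\frac{R_h^2+2\rho\langle R^2(Q-Fq)\rangle}{FR^2},\qquad
z_2=\frac{\langle R^2Q\rangle}{FR\langle z_1\rangle},\qquad
z_3=-\frac{\langle R^2V_\phi\rangle}{yR^2\langle z_1\rangle}.
\]
At the horizon $y=y_0-4\gamma V(\phi_h)+8\gamma q>0$.

We use Robbin's scaling argument \cite{Robbin}. Put $\rho=\epsilon\zeta$ with $\zeta\in[-1,1]$. The equations become $z=\Phi(\epsilon,z)$, where $\Phi$ is smooth on an open subset of $\mathbb R\times C([-1,1],\mathbb R^3)$. At $\epsilon=0$ we have $\Phi_1=1$, while $\Phi_2$ and $\Phi_3$ depend only on $z_1$. There is thus a unique fixed point at $\epsilon=0$, and $1-\partial_z\Phi$ is invertible there.

The implicit function theorem gives a locally unique solution $z^\epsilon$, smooth in $(\epsilon,R_h,\phi_h)$. Uniqueness implies $z^\epsilon(\zeta)=z^{\epsilon\zeta}(1)$, so $z$ is smooth in $\rho$. Any regular solution, once rescaled, lies in the uniqueness neighbourhood for small $\epsilon$.

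It remains to check the constraint. Equations \eqref{dH} and \eqref{eom} give
\begin{equation}\label{Hprime}
\cH'=F^2q'+F\theta yX .
\end{equation}
With \eqref{eom}, this shows that $\mathcal C=\beta^2+2\alpha\beta-\cH$ obeys $\mathcal C'=-2\theta\mathcal C$. Thus $\omega^2\mathcal C$ is constant. It vanishes because $\mathcal C$ is bounded at the horizon.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Direct computation from \eqref{Sigma} and \eqref{Hprime}, with $q'=-2q\beta/F$, gives
\begin{align}
\cE&=E(F)-\frac{F^2V}{G}-q(F-1)\Big[1+\frac{(F-2)^2}{G}\Big],\label{i1}\\
\cE'&=X\Big\{(\alpha+2\beta)(4\gamma\Sigma-1)+4\gamma q\Big[\alpha+\Big(1-\frac1F\Big)\beta\Big]\Big\},\label{i2}\\
GP_p&=4\gamma\Sigma(4-3F)-F+4\gamma qF .\label{i3}
\end{align}
Wherever $P_p>0$, the equations form a smooth autonomous system for $(\alpha,\beta,q,\phi,p)$.

At the horizon $F=1$, $Q>0$ and $\cE=\cE_h\equiv3-V(\phi_h)>E_c$. Hence, for small $u>0$, the solution of Lemma \ref{local} satisfies
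\begin{equation}\label{boot}
\alpha>0,\qquad\beta>0,\qquad F<F_c,\qquad \cE>E_c .
\end{equation}
Let $(0,u_*)$ be the maximal interval on which the solution exists and \eqref{boot} holds. Fix $u_1\in(0,u_*)$. Below, $c$ and $C$ denote positive constants independent of $u$.

\emph{Step 1: the system stays regular.} Since $\Sigma=(\cE+q)/F^2$, \eqref{facts} gives
\[
4\gamma\Sigma>\frac{F_c}{4-3F_c}>1 .
\]
Thus $y\ge c+4\gamma q$, and $\cE'\ge0$ by \eqref{i2}. From \eqref{i1},
\begin{equation}\label{trap}
E_c<\cE_h\le\cE\le E(F)-q(F-1)\le3-q(F-1).
\end{equation}
Therefore $F\le F_1$ for some constant $F_1<F_c$. As $G<2$, \eqref{i3} gives $P_p\ge(F_c-F_1)/2$.

\emph{Step 2: the solution is global.} The function $q$ is non-increasing, so $\Sigma$, $y$ and $Q$ are bounded. Using $\frac12yX\ge(F-1)q$, \eqref{trap} and \eqref{facts}, we find
\[
Q\ge Q-Fq\ge\frac{\cE-q(F-1)}{F}\ge\frac{2\cE-3}{F}>1 .
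\]
By \eqref{eom}, each of $g=\alpha,\beta$ satisfies $1\le g'+g(\alpha+2\beta)/F\le C$. On $[u_1,u_*)$, the upper inequality bounds $\alpha$ and $\beta$ from above. The lower inequality then gives $\alpha,\beta\ge c$.

Since $p$ is bounded, $\phi$ is bounded on finite intervals. If $u_*$ were finite, the solution would extend past $u_*$ with \eqref{boot} intact. So $u_*=\infty$. Moreover $\theta\ge c$, and $q\to0$ exponentially.

\emph{Step 3: the scalar is bounded.} On a maximal interval where $\phi p>0$, the function $\omega|P|$ decreases, by \eqref{eom} and \eqref{V}. Such an interval cannot begin at a zero of $\omega P$, so it begins at a zero of $\phi$. On it $|P|$ decays exponentially from a bounded value. As $y\ge c$, it follows that $|\phi|\le C$ there. Elsewhere $|\phi|$ does not increase.

\emph{Step 4: the limit is AdS.} For $u\ge u_1$ the orbit lies in a compact set on which the system is smooth and $\cE'\ge cX$. Its limit set is invariant, and $\cE$ is constant on it. So $p\equiv0$ on the limit set. The scalar equation then gives $V_\phi=0$, that is, $\phi=0$. Hence $\phi,p\to0$.

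Finally, $(\alpha-\beta)'=-\theta(\alpha-\beta)-Fq$ gives $\alpha-\beta\to0$. The constraint $\beta^2+2\alpha\beta=\cH\to3$ then gives $\alpha,\beta\to1$. Uniqueness and smooth dependence follow from Lemma \ref{local} and the regularity of the system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $k=0$ and fix any $V_h\in(V_c,\,y_0/(4\gamma))$. Choose a non-tachyonic $V$ with the prescribed mass and with $V(\phi_h)=V_h$ for some $\phi_h>0$. The local solution has $\cE_h<E_c$, and $\phi$ initially decreases. Choose a small $u_1$ such that $\cE(u_1)<E_c$ and $\phi_1=\phi(u_1)>0$.

For small $\epsilon$, change $V$ inside $(0,\phi_1)$ so that $V(\phi_1-\epsilon)=\epsilon$, keeping $V$ smooth, non-tachyonic and unchanged near $0$. This does not affect the solution on $(0,u_1]$. Suppose that it extends to an AdS black hole, and let $u_2$ be the first point where $\phi=\phi_1-\epsilon$.

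On $[u_1,u_2]$ we have $P<0$ by \eqref{eom}, and $y\ge0$ by Theorem \ref{nohair}(i). Hence $p<0$. For $k=0$,
\[
Gy=y_0-4\gamma(V+X),
\]
so $X$, $F$, $y$ and $Q$ are bounded independently of $\epsilon$. The equation $(F\theta)'=-(F\theta)^2/F+3Q$ then bounds $F\theta$ from above, again independently of $\epsilon$. By \eqref{Hprime},
\[
\cE(u_2)-\cE(u_1)=\int_{\phi_1-\epsilon}^{\phi_1}F\theta\,y\,|p|\,d\phi\le C\epsilon .
\]
On the other hand, \eqref{i1} gives $\cE(u_2)\ge E_c-C\epsilon$. For small $\epsilon$ these inequalities contradict $\cE(u_1)<E_c$.
\end{proof}

\end{document}
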